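# Succinct Oblivious RAM with Optimal Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The succinct oblivious RAM (ORAM) of Onodera and Shibuya stores $N$ blocks of $B$ bits, $n=NB$ bits in all, with bandwidth blowup $O(\log^2N)$. It needs $\Omega(N\log N+n\log\log n/\log^2 n)$ extra bits and a client holding $\omega(\log N)$ blocks. With the same worst-case blowup and statistical security, we reduce the extra space to $O(N)+n/N^{1/3-o(1)}$ bits and the client to $O(1)$ blocks. More generally, over a wide range of parameters, blowup $t$ is achievable with $O(N\log^2N/t)$ extra bits. We prove that this is optimal in the balls-and-bins model with a constant number of client blocks, and within a factor $O(\log N)$ of optimal for arbitrary encodings. Assuming one-way functions, we also obtain a succinct ORAM with the optimal blowup $O(\log N)$ whenever $B=\omega(\log N)$.

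## 1. Introduction

### Model

A client stores $N$ blocks of $B$ bits, initially zero, on a passive server with $w$-bit cells. Let $n=NB$. Throughout, $N$ is large, $w$ divides $B$, and $\lg n\le w\le B\le n^c$ for a constant $c<1$. The model of Onodera and Shibuya [1] is the case $w=B$.

A *probe* reads or writes one cell. A scheme has *blowup* $t$ if every read or write request makes at most $tB/w$ probes. It has *redundancy* $r$ if server and client together use $n+r$ bits. It is *succinct* if $r=o(n)$. The client has fresh random bits, but those it remembers count as memory.

The *trace* lists the addresses and types of the probes, request by request. As in [1], the adversary sees the trace and not the cell contents. A scheme is *statistically secure with error $\varepsilon$* if, for any two fixed sequences of $q$ requests:

- all answers are correct except with probability $q\varepsilon$;
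- the two traces have statistical distance at most $q\varepsilon$.

Computational security asks for negligible error against polynomial-time distinguishers, on sequences of polynomial length.

### Previous results

The best succinct ORAM with polylogarithmic blowup that I know of is Theorem 2 of [1]. For $f=\omega(\log\log n)$ with $f=O(\log^2n)$, it has redundancy
$$\Theta\big(N\log N+n\log\log n/f\big),$$
blowup $O(\log^2N)$, and a client of $O(f)+\omega(\log N)$ blocks. Square-root constructions [2, 3] use fewer spare blocks, but have blowup $\Omega(\sqrt N)$.

More is known when redundancy $\Theta(n)$ is allowed.

- Path ORAM [4] is statistically secure with blowup $O(\log^2N/\lg(2B/\lg N))$. With small cells and $B=\Omega(\log^2N)$, its blowup is $O(\log N)$.
- Circuit ORAM [5] reduces the client to $O(1)$ blocks.
- From one-way functions, OptORAMa [6] and its worst-case version [7] achieve blowup $O(\log N)$. This is optimal by Larsen and Nielsen [8].

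One can improve [1] somewhat by using these schemes for its position map, or by grouping blocks. However, [1] scans its leaf buckets, and every bucket needs spare slots. At blowup $t$, all such variants therefore waste $\Omega(N/t)$ whole blocks. Our construction removes this obstacle.

### New results

**Theorem 1.** For every integer $1\le g\le\sqrt N$ there are ORAMs with $O(1)$ blocks of client memory and redundancy
$$O\!\left(\frac{N\log N}{g}+n\Big(\frac gN\Big)^{1/3}\log N\right),$$
with either of the following guarantees.

**(a)** Statistical security with error $2^{-\Omega(\log^{5/4}N)}$, and worst-case blowup
$$O\!\left(g\log N+\frac wB\cdot\frac{\log^2N}{\lg(2w/\lg N)}\right).$$

**(b)** Computational security and worst-case blowup $O(g\log N)$, assuming one-way functions. As usual, the client's space for a pseudorandom function is not counted here.

In the following table, $\delta=n/N^{1/3-o(1)}$. This term is $o(N)$ when $B\le N^{0.3}$.

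| Scheme | Redundancy (bits) | Blowup | Client blocks | Security |
|---|---|---|---|---|
| [1], any $f$ | $\Omega(N\log N+\frac{n\log\log n}{\log^2n})$ | $O(\log^2N)$ | $\omega(\log N)$ | statistical |
| **1(a)**, $g=\lceil\lg N\rceil$ | $O(N)+\delta$ | $O(\log^2N)$ | $O(1)$ | statistical |
| **1(a)**, $g=1$ | $O(N\log N)+\delta$ | as in Path ORAM | $O(1)$ | statistical |
| [7] | $\Theta(n)$ | $O(\log N)$ | $O(1)$ | computational |
| **1(b)**, $g=1$ | $O(N\log N)+\delta$ | $O(\log N)$ | $O(1)$ | computational |

We also prove lower bounds on redundancy. I know of no earlier ones for ORAM.

In the *balls-and-bins model with $m$ registers*, $w=B$, some cells are data cells, and the client has $m$ block registers. During read requests, block registers are filled only by loading data cells, and data cells are written only by storing block registers. Each answer is the content of a block register. All other memory and computation are unrestricted.

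**Theorem 2.** Consider an ORAM with blowup $t\ge1$ and redundancy $r$. Suppose that on sequences of at most $N^2$ requests, all answers are correct with probability at least $1-1/n$, and traces of equally long sequences have statistical distance at most $1/200$.

**(a)** If $t\le\sqrt N$ and the client has at most $n/10$ bits, then $r=\Omega(N\log N/t)$.

**(b)** In the balls-and-bins model with $m$ registers and $tm\le\sqrt N$, we have $r=\Omega\big(N\log^2N/(t\log 2m)\big)$.

**Corollary 3.** Let $w=B\le N^{1/7}$ and $C\lg^2N\le t\le N^{1/7}$, for a sufficiently large constant $C$. The least redundancy of a balls-and-bins ORAM with blowup $t$, $O(1)$ registers and negligible statistical error is
$$\Theta(N\log^2N/t).$$
In particular, at the blowup $\Theta(\log^2N)$ of [1], a constant number of extra bits per block is necessary and sufficient.

*Proof.* The construction for Theorem 1(a) only copies blocks, and uses $O(1)$ registers. Take $g=\Theta(t/\log N)$. The second redundancy term divided by the first is $Bg^{4/3}N^{-1/3}\le1$. The lower bound is Theorem 2(b). ∎

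### The idea

We run a tree ORAM on the recently requested records and fill all its dummy slots with the other, *cold*, records. Two observations make this work.

First, evictions move cold records only towards the root. A cold record therefore stays on a known path, and its movements need no position-map updates.

Second, cold records remain uniformly permuted among the places they occupy. That set of places is secret, but one extra read hides it completely.

The result is an array that survives a linear number of requests. The partitioning framework of Stefanov, Shi and Song [9] then lets us rebuild small pieces in the background.

Using full memory as workspace is in the spirit of catalytic computation [10]. The extra read resembles the retrieval of one touched and one untouched record in [11].

## 2. Standard tools

Put $L=\lceil\lg N\rceil$ and $R=\lceil L^{5/4}\rceil$. A *record* consists of a $b$-bit payload, where $w$ divides $b$, and an $O(L)$-bit tag. A *slot* holds one record. Tags are packed separately from payloads.

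A conditional copy or swap of two slots, under a secret condition, takes $O(b/w)$ fixed probes and $O(1)$ client cells. Records that we "carry" are kept in scratch slots on the server.

We assume the client can sample uniformly from ranges of size $N^{O(1)}$. Reducing a stream of $L^2$ random bits modulo the range size does this with error $2^{-\Omega(L^2)}$. If any failure event defined below occurs, the client gives up. The space and probe bounds therefore always hold.

**Composition.** We use oblivious arrays as subroutines. Each has its own coins, and calls are padded so that their number and order depend only on public information. While a subroutine answers correctly, the calls it receives do not depend on its own coins. Conditioning on all other coins, we may therefore replace it by an ideal array, and replace its trace by its trace on dummy calls. This costs only its error. We call this step *idealizing* the subroutine.

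### Small arrays

The following is a deamortized square-root ORAM [2, 12] with an explicitly stored permutation.

**Lemma 4.** An array of $m=O(R)$ cells has a perfectly correct and perfectly oblivious implementation using $O(m)$ server cells, $O(1)$ client cells and $O(L^{0.9})$ probes per access.

*Proof.* Divide time into periods of $q=\lceil\sqrt m\rceil$ accesses. During period $e$, the server holds:

- an array $A_e$ of the $m$ entries as of the start of period $e-1$, together with $q$ dummies, arranged by a fresh uniform permutation $\pi_e$;
- a packed table of $\pi_e$, which can be scanned in $O(1+m\log m/L)$ probes;
- a log of the accesses in periods $e-1$ and $e$, with the resulting values.

To access entry $i$, scan the log. If $i$ was already accessed in this period, select an unused dummy; otherwise select $i$. Find the selected entry's position by scanning the table, and read that position of $A_e$. Determine the current value of $i$ and append the access to the log. The positions read in one period are $q$ uniformly random distinct positions.

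In the background, build $A_{e+1}$ from $A_e$ and the log of period $e-1$. Drawing $\pi_{e+1}$ by a Fisher–Yates shuffle and attaching destinations to the entries takes $O(m)$ table scans. Applying the log and permuting takes $O(1)$ Batcher sorts and linear passes. All these probes are fixed in advance. Spread evenly over the period, they number
$$O\big(\sqrt m\,(\log^2m+m\log m/L)\big)=O(L^{7/8}\log L)$$
per access. ∎

### Circuit ORAM

We use the following facts about non-recursive Circuit ORAM with deterministic eviction order [5].

For $Q$ addresses, with $Q$ a power of two, it has a stash and a complete binary tree with $Q$ leaves and $Z=5$ slots per node. Both start empty. Each address has an independent uniform leaf, its *label*. Its record, once created, lies in the stash or on the path from the root to that leaf.

A request scans this path, puts the record in the stash with a fresh label, and performs two *evictions*. The eviction paths depend only on the number of requests so far.

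**(C1)** Number the levels of an eviction path downwards, with the stash as level 0. An eviction selects levels $i_1<j_1\le i_2<j_2\le\cdots$ and moves one record from level $i_a$ to level $j_a$, for each $a$. Records stay on their own paths and no node is overfilled. The only stash record that matters is the one that can go deepest, with ties broken by smallest address. Given that record, the moves are computed by $O(1)$ scans of the tags on the path.

**(C2)** For every fixed request sequence, the probability that the stash holds at least $R$ records after a given request is $O(2^{-\Omega(R)})$.

Scanning a stash of $R$ slots would be too slow. We instead store its payloads in $b/w$ small arrays from Lemma 4. Its tags, with balanced search trees over them, go in one more small array. With $O(\log R)$ accesses we can update a tag or find any of the following:

- the record with a given address;
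- the first slot that holds no Circuit ORAM record;
- the record that can go deepest on a given path.

For the last query, order the records by label and maintain subtree minima of addresses. The longest common prefix with a given leaf is attained by its predecessor or successor, and the records attaining it form an interval. Each stash operation thus costs $O(Lb/w)$ probes, and the stash occupies $O(Rb)$ bits.

**Lemma 5.** Let $M=O(N)$. The following exist with $O(1)$ client cells and statistical error $2^{-\Omega(R)}$.

1. An oblivious array of $M$ payloads of $b$ bits, in $O((M+R)b)$ bits. An access costs $O(Lb/w)$ probes, plus one lookup and update in a separate hidden map of labels.
2. An oblivious array of $M$ cells, in $O(M+RL)$ cells, with $O(L^2/\lg(2w/\lg N))$ probes per access.

*Proof.* Part 1 is Circuit ORAM with the stash just described. Once the small arrays are idealized, the trace depends only on the labels read, which are independent and uniform.

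Part 2 is the standard recursion [13]. Apply part 1 with $b=O(w)$, pack $\chi=\lceil2w/\lg N\rceil$ labels into each payload of the next array, and repeat. The sizes decrease geometrically over $O(L/\log\chi)$ levels. ∎

### The table

We keep $O(L)$-bit bookkeeping entries, packed into cells, in one oblivious array called *the table*.

For Theorem 1(a) we implement it by Lemma 5(2). For Theorem 1(b) we use [7]: assuming one-way functions, an array of $M$ cells of $\Omega(\log M)$ bits has a computationally secure implementation with $O(M)$ server cells, $O(1)$ client cells and $O(\log M)$ worst-case probes per access.

A *unit* of work means $O(Lb/w)$ probes and $O(1)$ table accesses.

## 3. A tree ORAM with no empty slots

The next lemma hides which elements of a set $W$ are in use.

**Lemma 6.** Let $U,W$ be disjoint sets with $1\le|W|\le|U|$, and let $W^+\subseteq W$. Given a uniform element $y$ of $U\cup W^+$, one can sample a pair $(u,v)$ that is uniform on $U\times W$ and satisfies $y\in\{u,v\}$.

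*Proof.* Write $h=|U|$, $m=|W|$, $d=|W^+|$ and $a=h+d$. Define
$$\rho=\frac{d(a-m)}{mh},\qquad\text{so that}\qquad 1-\rho=\frac{a(m-d)}{mh}.$$
Both numbers are nonnegative.

If $y\in W^+$, set $v=y$ and draw $u$ uniformly from $U$. If $y\in U$, set $u=y$. In that case, draw $v$ uniformly from $W^+$ with probability $\rho$, and uniformly from $W\setminus W^+$ otherwise.

A given pair with $v\in W^+$ has probability $\frac1{ah}+\frac{\rho}{ad}=\frac1{mh}$. A given pair with $v\notin W^+$ has probability $\frac{1-\rho}{a(m-d)}=\frac1{mh}$. ∎

A *dense array* stores $k$ records with indices $1,\dots,k$. Its life has two phases.

- In the *active* phase it supports arbitrary reads and writes. The dummy operation $\bot$ is implemented as a read of index 1.
- From a public moment onwards it is *frozen*. It then supports $\bot$ and reads of distinct indices, and no record changes slot.

**Lemma 7.** For $N^{1/4}\le k\le N$, there is a dense array that supports $Q=\Theta(k)$ operations in total, at $O(1)$ units each. It uses $kb+O(kL+Rb)$ bits and $O(k)$ table entries, and is built in $O(k)$ units.

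With the table and small arrays idealized, it fails with probability $2^{-\Omega(R)}$. Its trace is within distance $2^{-\Omega(R)}$ of a distribution that depends only on the number of operations in each phase.

*Proof.*

**Layout.** Let $Q$ be the largest power of two with $(2Z+2)Q+R\le k/2$. There are exactly $k$ slots:

- $R$ stash slots;
- the $Z(2Q-1)$ slots of a Circuit ORAM tree;
- the remaining slots, which we call *flat*.

Initially, record $x$ is in slot $\pi(x)$, for a uniform permutation $\pi$. To build the array, draw $\pi$ in the table and fill the slots in a fixed order. Every slot will always be occupied.

A record is *cold* until it is first requested. It then becomes *hot* if the array is active, and *spent* if the array is frozen. Hot records have Circuit ORAM labels. Circuit ORAM regards slots holding cold records as empty.

Cold records are located through *tickets*. Each ticket has a fixed *region*, which is either one flat slot or one root-to-leaf path. Initially there is one ticket per slot, owned by the record in that slot. Its region is:

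- the slot itself, for a flat slot;
- the leftmost path through the slot's node, for a tree slot;
- the leftmost path of the tree, for a stash slot.

A ticket is *live* if it has an owner. The tickets are divided into two sets $U$ and $W$. Initially $U$ consists of the tickets of the flat slots. Let $W^+$ be the set of live tickets in $W$.

A tag holds the record's index, a hot flag and, if the record is hot, its label. The table holds each record's status and its label or ticket, as well as each ticket's region. It also holds $U$, $W^+$ and $W\setminus W^+$ as arrays with inverse pointers. These support insertion, deletion and uniform sampling in $O(1)$ accesses.

**An operation on $x$.**

1. If $x$ is hot, let $\ell$ be its label. Otherwise draw a uniform leaf $\ell$.
2. If $x$ is cold, apply the procedure of Lemma 6 to its ticket to obtain $(u,v)$. Otherwise draw $(u,v)$ uniformly from $U\times W$.
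3. Look for $x$ in the stash. Also scan the path to $\ell$ and the regions of $u$ and $v$.
4. If the array is active:
   - Add to $W$ a new ticket $\nu$ whose region is the path to $\ell$.
   - If $x$ is not in the stash, exchange it with the cold record $z$ in the first stash slot that holds a cold record. Record $z$ gives up its old ticket. It takes the ticket of $x$ if $x$ was cold, and takes $\nu$ if $x$ was hot.
   - Make $x$ hot, with a fresh label and no ticket. Read or update its payload.
   - Perform the two evictions, as described below.
5. If the array is frozen and $x\neq\bot$, return the payload. If $x$ was cold, it gives up its ticket and becomes spent.
6. Move $u$ from $U$ to $W$.

To evict, perform the moves of (C1) from the deepest to the shallowest. Each move exchanges the hot record with a cold record in the target node. If $j_a=i_{a+1}$, use the slot that the hot record of move $a+1$ has just left. Otherwise use the node's first slot that holds a cold record.

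The array *fails* if the stash contains $R$ hot records after an operation. Until then, the record $z$ in step 4 always exists.

**Correctness.** We maintain three invariants.

- **(I1)** Each hot record is in the node, or the stash, where Circuit ORAM would put it given the same active requests and labels. At most $Q$ distinct indices are requested, so we may renumber them in order as Circuit ORAM addresses.
- **(I2)** Ownership is a bijection between cold records and live tickets. The owner of a flat ticket is in that flat slot. The owner of a path ticket is on that path or in the stash.
- **(I3)** Every ticket in $U$ is live and flat, and $|W|\le k/2\le|U|$.

Invariant (I1) holds by construction.

For (I2), step 4 gives $z$ a ticket whose region contains its new slot. An eviction moves a cold record only to an ancestor of its node or to the stash, so its ticket remains valid.

For (I3), the ticket that $z$ gives up is not flat, because $z$ was in the stash. If the ticket of $x$ lies in $U$, then it equals $u$ and leaves $U$ in step 6. Finally, $W$ starts with at most $2ZQ+R$ tickets. In each operation $W$ gains at most two tickets and $U$ loses one. The size bounds follow from the choice of $Q$.

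By (I1) and (I2), step 3 finds $x$.

**Cost.** For step 4, load $z$ into a scratch slot, or load $x$ if it is already in the stash. Conditionally swap the scratch slot with each slot scanned in step 3. Then write it back to the stash.

For an eviction, group the moves into maximal chains with $j_a=i_{a+1}$. A chain moves hot records down consecutive intervals and moves one cold record from its bottom to its top. Different chains occupy disjoint intervals of levels. We may therefore copy the path and the one relevant stash slot to scratch space, and rewrite them in one downward pass and one upward pass. Each pass carries at most one record at a time. Evictions change no tickets, so they need no table accesses.

An operation thus costs $O(1)$ units. Apart from the idealized subroutines, the trace is determined by the freezing time and the triples $(\ell_i,u_i,v_i)$ of the successive operations.

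**Security.** Fix the operation sequence. Draw all labels and all random leaves for step 1 in advance, and call this list $\Lambda$. The leaves $\ell_i$ are distinct entries of $\Lambda$, selected by the operation sequence alone. They are therefore independent and uniform.

By (I1), failure is determined by $\Lambda$. By (C2), it has probability at most $Q\cdot2^{-\Omega(R)}=2^{-\Omega(R)}$.

Fix any $\Lambda$ that does not cause failure. The sets $U$ and $W$ before operation $i$ are determined by the earlier pairs $(u_j,v_j)$ and the freezing time. It suffices to show that, given the earlier pairs, $(u_i,v_i)$ is uniform on $U\times W$.

Call $\pi(x)$ the *origin* of record $x$. Let $E_i$ consist of the earlier pairs and the origins of all indices requested before operation $i$. No decision depends on the index of a cold record, except for recognizing the requested record. Hence $E_i$ determines, for every origin, the current slot and ticket of the record with that origin. In particular, it determines $W^+$.

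Each earlier pair $(u_j,v_j)$ was drawn from a distribution that depends only on $E_j$ and the origin of the index requested in operation $j$. So all permutations consistent with the origins listed in $E_i$ give $E_i$ the same probability. Conditioned on $E_i$, the permutation $\pi$ is therefore uniform among them.

If operation $i$ requests a cold index, its origin is thus uniform among the origins of cold records. By (I2) and (I3), its ticket is uniform on $U\cup W^+$, and Lemma 6 shows that the pair is uniform. In every other case the pair is uniform by step 2. ∎

## 4. Proof of Theorem 1

Group the blocks into $K=\lceil N/g\rceil\ge\sqrt N$ *items* of $b=gB$ bits each. Set
$$P=\lceil K^{1/3}\rceil,\qquad \mu=K/P,\qquad k=\lceil\mu+L\sqrt\mu\,\rceil,\qquad \Delta=Q/4,$$
where $Q=\Theta(k)$ comes from Lemma 7. Note that $\Delta/P=\Theta(K^{1/3})$.

### Construction

We keep $P$ *partitions*, each a dense array of size $k$. We also keep one auxiliary array of $O(k)$ payloads from Lemma 5(1), with its labels in the table. The auxiliary array holds a buffer of $k$ payloads and one queue for each partition.

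Every item is *assigned* to an independent uniform partition. It is stored either at some index of that partition or in that partition's queue. Assignments, locations, doubly linked queue pointers and stacks of free positions are kept in the table.

Setup draws the assignments and builds all partitions with zero payloads and empty queues.

A request to a block in item $X$ is served by the following *step*. Calls to the table and the auxiliary array are padded.

1. Let $p$ be the partition assigned to $X$. If $X$ is stored in partition $p$, read it and free its index. Otherwise perform $\bot$ on partition $p$ and remove $X$ from the queue.
2. Scan $X$ to serve the request. Assign $X$ to a fresh uniform partition, and append it to that partition's queue.
3. *Visit* the next two partitions in cyclic order. If a visited partition is being rebuilt, do nothing. Otherwise move the head of its queue to a free index, or perform $\bot$ if the queue is empty.
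4. Perform $O(1)$ units of rebuilding.

Time is divided into windows of $\Delta$ steps. In each window one partition is rebuilt, in cyclic order.

**First half of the window.** The partition is frozen. We read its slots in a fixed order and write the payload of record $j$ to buffer position $j$. No record moves, so each is copied exactly once. Meanwhile, the reads in part 1 of a step concern distinct indices, because a read frees its index and nothing is inserted.

**Second half of the window.** We build a new dense array from the buffer, in the same space and with fresh coins. Indices are unchanged. Meanwhile, part 1 uses the buffer in place of this partition.

Each half needs $O(k)$ units in total, which is $O(1)$ units per step. No item is written to the partition during the window, so the new array has the correct contents.

### Overflow probabilities

Fix the request sequence. The partitions read in part 1 of successive steps are distinct random draws, so they are independent and uniform. There are three ways to run out of room.

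**A partition has no free index.** This requires more than $k$ items to be assigned to it. At any fixed time, the number assigned is binomial with mean $\mu$. By the Chernoff bound, it exceeds $k$ with probability at most $e^{-L^2/3}$.

**A dense array receives more than $Q$ operations.** It lives for at most $P\Delta$ steps, so it receives at most $2\Delta$ visits. Its number of operations from part 1 is dominated by a binomial with mean $\Delta$. This exceeds $2\Delta$ with probability at most $e^{-\Delta/3}$. Otherwise the total is at most $4\Delta=Q$.

**A queue is longer than $8\Delta/P$ after a given step.** Suppose it was last empty at the end of a step $s$ steps earlier. Since then, every visit outside the partition's rebuilding windows has removed an item.

The $s$ steps meet at most $s/(P\Delta)+2$ such windows, and each window contains at most $3\Delta/P$ visits to this partition. The number of items removed is therefore at least
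$$\frac{2s}P-1-\Big(\frac s{P\Delta}+2\Big)\frac{3\Delta}P\ \ge\ \frac{1.9s}P-\frac{7\Delta}P.$$
So the number $A_s$ of arrivals in these steps is at least $(1.9s+\Delta)/P$.

For fixed $s$, the variable $A_s$ is binomial and $\mathbb E\,2^{A_s}\le e^{s/P}$. Markov's inequality bounds the probability of so many arrivals by $e^{-0.3s/P}2^{-\Delta/P}$. Summing over $s$ gives $O(P)\,2^{-\Delta/P}$.

After a union bound over partitions, all three probabilities are $2^{-\Omega(R)}$ per step. Outside these events, the queues hold $O(\Delta)=O(k)$ items in total and fit in the auxiliary array.

### Security

Idealize the table, then the small arrays, and then the auxiliary array. The remaining trace is determined by the partitions read in part 1 and by the traces of the dense arrays.

Condition on all assignments. They determine whether any of the three overflows occurs. If none does, each dense array that is ever built receives a fixed, legal sequence of operations. The timing of these operations and the freezing time depend only on the sequence of partitions read.

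The dense arrays use independent coins. By Lemma 7, their joint trace is close to a distribution that depends only on that sequence of partitions. That sequence is uniform, whatever the requests are.

Summing the errors, including those of the polynomially many setup calls, gives $2^{-\Omega(R)}$ per request in case (a). In case (b), we add the negligible distinguishing advantage and failure probability of the table.

### Resources

A step costs $O(1)$ units, that is, $O(gLB/w)$ probes and $O(1)$ table accesses. This gives both blowup bounds. The client holds $O(1)$ cells and the requested block. All other state is kept at public server addresses.

The partitions have $Pk=K+O(K^{2/3}L)$ slots, and $Kb\le n+b$. Their tags take $O(KL)$ bits. The stashes, scratch space and auxiliary array add $O((PR+k)b)$ bits.

The table has $O(K)$ entries. We pad it to at least $k$ cells, so that its size is $N^{\Omega(1)}$. It then takes $O(KL+kw)$ bits.

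The redundancy is therefore
$$O\big(KL+K^{2/3}Lb\big)=O\!\left(\frac{N\log N}g+n\Big(\frac gN\Big)^{1/3}\log N\right).\qquad∎$$

**Remark on encryption.** The payloads of tree slots and flat slots are always rewritten whole. Over polynomially many requests, counter-mode encryption thus needs one $O(L)$-bit counter per such slot and one per remaining cell. This increases the redundancy bound by only a constant factor.

## 5. Proof of Theorem 2

Write a uniformly random database $D=(D_1,\dots,D_N)$, and let $\sigma$ be the resulting state of server and client. Then read $T\le N\lg N$ independent uniform addresses $X=(x_1,\dots,x_T)$. Let $\tau=(\tau_1,\dots,\tau_T)$ be the traces of these reads. Put
$$Y_i=(\sigma,D,x_{<i},\tau_{<i}),\qquad I_i=I(x_i;\tau_i\mid Y_i).$$

Thus $I_i$ measures what the $i$-th trace reveals to someone who knows $\sigma$. We first show that the redundancy must pay for the sum of these quantities. We then show that each of them is $\Omega(\log N)$ until much of the memory has been rewritten.

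**Lemma 8.** $\displaystyle\sum_{i=1}^T I_i\le r+3+\frac{T\lg N}{200}$.

*Proof.* Reading every address from state $\sigma$ recovers $D$ with probability at least $1-1/n$. Fano's inequality gives $H(D\mid\sigma)\le2$. Hence
$$H(\sigma\mid D)=H(\sigma)+H(D\mid\sigma)-n\le r+2.$$

Let $X'$ be an independent copy of $X$. By security, $(D,\tau,X)$ and $(D,\tau,X')$ have statistical distance at most $1/200$. Couple them so that they share $(D,\tau)$ and $\Pr[X\ne X']\le1/200$. By Fano's inequality again,
$$T\lg N=H(X'\mid D,\tau)\le H(X\mid D,\tau)+1+\frac{T\lg N}{200}.$$
So $I(X;\tau\mid D)\le1+T\lg N/200$. Finally, the chain rule gives
$$\sum_iI_i\le I(X;\tau\mid\sigma,D)\le I(X;\tau\mid D)+H(\sigma\mid D).\qquad∎$$

### Part (a): arbitrary encodings

We may assume $r\le n$, so a cell address has at most $w+1$ bits. Take $T=\lfloor N/(60t)\rfloor$. By Lemma 8, it suffices to prove that $I_i>(\lg N)/100$ for every $i\le T$.

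Suppose this fails for some $i$. We will compress $D$, using a sampling step familiar from message compression [14].

Given $Y_i=y$, let $p_y(s\mid x)$ be the probability that $\tau_i=s$ when $x_i=x$. Let $p_y(s)$ be its average over $x$. Call $(x,s)$ *good for $y$* if:

- $0<p_y(s\mid x)\le N^{1/4}p_y(s)$; and
- conditioned on $(y,x,s)$, the $i$-th answer is correct with probability greater than $1/2$.

The random variable $\lg\big(p_{Y_i}(\tau_i\mid x_i)/p_{Y_i}(\tau_i)\big)$ has mean $I_i$. Its negative part has mean less than 1, because $z\lg(1/z)<1$ for $0<z\le1$. By Markov's inequality, the first condition fails with probability at most $4(I_i+1)/\lg N\le0.04+o(1)$. The second fails with probability at most $2/n$. Thus $(x_i,\tau_i)$ is good with probability at least $15/16$.

Consequently, with probability at least $1/2$ over $y$, the pair is good with conditional probability at least $7/8$. Fix such a $y$.

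At least $3N/4$ addresses $x$ then yield a good pair with probability at least $1/2$. For each such $x$, a sample $s$ from $p_y(\cdot)$ makes $(x,s)$ good with probability at least $N^{-1/4}/2$.

Draw $J=\lceil4N^{1/4}\rceil$ independent samples. The expected number of addresses that form a good pair with some sample is at least $\frac34(1-e^{-2})N>0.6N$. Fix samples $s_1,\dots,s_J$ and a set $G$ of $\lceil N/2\rceil$ addresses covered in this way.

Encode $D$ by recording:

1. the client's part of $\sigma$;
2. $x_{<i}$, $\tau_{<i}$ and $s_1,\dots,s_J$, together with the contents in $\sigma$ of every cell named in these traces;
3. the set $G$ and, for each $x\in G$, an index $j$ such that $(x,s_j)$ is good;
4. the blocks $D_x$ for $x\notin G$.

To recover $D_x$ for $x\in G$, the decoder considers all coin outcomes for the reads $x_{<i},x$. It discards a run as soon as the run departs from the trace $(\tau_{<i},s_j)$. It therefore never needs a cell whose initial content is unrecorded. The surviving runs give the conditional distribution of the answer given $(y,x,s_j)$. The majority value of this distribution is $D_x$.

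Item 2 costs at most $6tB$ bits per request trace, and hence at most $n/10+o(n)$ bits in total. Since $B\ge\lg N$, item 3 costs at most $n/8+O(N)$ bits. The whole encoding has length at most
$$\Big(\tfrac1{10}+\tfrac1{10}+\tfrac18+\tfrac12+o(1)\Big)n<0.9n.$$
A suitable $y$ exists for at least half of the $2^n$ databases, so all of those have such an encoding. This is a contradiction. ∎

### Part (b): balls and bins

Take $T=\lfloor N\lg N/(60t\lg2m)\rfloor$, and note that $tT\ge m$. By Lemma 8, it suffices to prove that $I_i\ge(\lg N)/3$ for every $i\le T$. We do so by giving a short description of $x_i$ to a decoder who knows $(Y_i,\tau_i)$.

Number the probes of the first $i-1$ reads $1,\dots,\theta$, where $\theta\le tT$. Regard the initial register contents as loaded at time 0. A *stay* is the interval of times in $\{0,\dots,\theta\}$ during which one loaded copy remains in its register. There are at most $\theta+m\le2tT$ stays, and their total length is at most $m(\theta+1)\le2mtT$.

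Give a stay of length $a$ the *weight*
$$2\lg a+1\le2\lg m+2a/m+1.$$
The total weight of all stays is at most $6tT\lg2m\le(N\lg N)/10$.

Call an address $x$ *unique* if no other address has the value $D_x$. The address $x_i$ is unique with probability at least $1-N2^{-B}\ge1-1/B$.

If $x_i$ is unique, let $V$ be the total weight of the stays that hold the value $D_{x_i}$. Otherwise let $V=0$. Each stay counts towards at most one unique address, and $x_i$ is independent of $D$ and the earlier reads. Hence $\mathbb EV\le(\lg N)/10$.

Suppose that $x_i$ is unique and the answer is correct. We describe the history of the returned copy, backwards in time.

At the start of read $i$, this copy was either in a register or in one of the at most $t$ cells probed in $\tau_i$. Specify which of these $t+1$ cases holds, and then apply the following rules repeatedly.

- **The copy is in a cell.** The trace identifies the last preceding store to that cell. At that time the copy was in a register, and we continue from there. If there is no such store, $\sigma$ gives the value.
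- **The copy is in a register.** Give one plus the time since it was loaded, in Elias gamma code. This costs at most the weight of its stay. If the load time is 0, name the register, and $\sigma$ gives the value. Otherwise the trace identifies the cell that was loaded, and we continue from there.

Load times strictly decrease, so no stay is used twice. This prefix-free description has length at most $V+\lg(t+1)+\lg m+O(1)$. It determines $D_{x_i}$, and therefore $x_i$.

In the remaining cases, which have probability at most $1/B+1/n$, we use a flag bit and write out $x_i$ in full. Since $tm\le\sqrt N$,
$$H(x_i\mid Y_i,\tau_i)\le\Big(\tfrac1{10}+\tfrac12+o(1)\Big)\lg N.$$
As $H(x_i\mid Y_i)=\lg N$, we obtain $I_i\ge(\lg N)/3$. ∎

## 6. What remains open

- For arbitrary encodings, a factor of $\log N$ separates our upper and lower bounds.
- For very large blocks, the second redundancy term in Theorem 1 dominates. We do not know whether it is necessary.
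- For $B=\Theta(\log N)$, Theorem 1(b) gives space $(1+\epsilon)n$ at blowup $O(\epsilon^{-1}\log N)$. It does not give space $n+o(n)$ at blowup $O(\log N)$.
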